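\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator*{\Res}{Res}

\title{Lefschetz Divisibility for $\kappa$ Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14C17, 14N35}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We prove that on $\calM_{g,1}$ the product of $\kappa_m$ with any $\kappa$ monomial of degree $e$ is divisible by $\psi^{2m+e+1-g}$. There is a companion statement on every $\calM_{g,n}$; for instance $\psi_2^m$ is divisible by $\psi_1^{2m-g}$. These identities start in degree $g/2$, which is half the degree of the Looijenga--Ionel vanishing. The case $e=0$ answers a question raised by Pixton in his disproof of Faber's Gorenstein conjecture, and the general case produces, in every genus, multiples of $\lambda_g\lambda_{g-2}$ that vanish on the boundary of $\Mbar_g$. The proof evaluates the $3$-spin relations on a pencil of oscillatory integrals that degenerates to an elementary Bessel function, and then solves an interpolation problem.
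\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Main result}
Let $R^*(\calM_{g,n})$ be the subring of the rational Chow ring of the moduli space of smooth pointed curves generated by the classes $\kappa_j$ and $\psi_k$. Throughout, $n\geq 1$ and $\psi=\psi_1$. Divisibility by a nonpositive power of $\psi$ is an empty condition. Since $R^d(\calM_{g,n})=0$ for $d\geq g$, only degrees $d\leq g-1$ need be considered.

\begin{maintheorem}\label{thm:div}
Let $m\geq 1$ and $l\geq 0$, and let $M$ be a monomial of degree $e$ in $\kappa_1,\kappa_2,\ldots$ and $\psi_2,\ldots,\psi_n$, with $l+m+e\leq g-1$. In $R^*(\calM_{g,n})$:
\begin{enumerate}
\item[(i)] if $n=1$, the class $\psi^l\kappa_mM$ is divisible by $\psi^{\,2m+2l+e+1-g}$;
\item[(ii)] for all $n$, the classes $\psi^l\kappa_mM$ and $\psi^l\psi_k^mM$ $(k\geq2)$ are divisible by $\psi^{\,2m+2l+e-g}$.
\end{enumerate}
Both statements are consequences of Pixton's $3$-spin relations.
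\end{maintheorem}

For $e=0$, the exponent in (i) depends only on the genus and on the degree $d=l+m$. It is optimal for every $g$ and every $d\geq (g-1)/2$ (Proposition~\ref{prop:sharp} and Section~\ref{sec:ex}).

Theorem~\ref{thm:div} has a consequence on $\Mbar_g$. Let $\iota_h\colon\Mbar_{h,1}\times\Mbar_{g-h,1}\to\Mbar_g$ denote the separating gluing maps.

\begin{maintheorem}\label{thm:det}
Let $g\geq2$ and $m\geq 1$, and let $M$ be a $\kappa$ monomial of degree $e$ with $2m+e\geq g-1$. There are polynomials $A_h$ in the $\kappa$ and $\psi$ classes of the two factors such that
\[
Q=\lambda_g\lambda_{g-2}\Big(\kappa_mM+\frac12\sum_{h=1}^{g-1}\iota_{h*}A_h\Big)
\]
pulls back to zero, in the Chow ring, along the gluing map of every boundary divisor of $\Mbar_g$. In particular, integration against $Q$ is a well-defined linear functional on $R^{g-1-m-e}(\calM_g)$.
\end{maintheorem}

\subsection*{Context and motivation}
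Blankers and Cavalieri \cite{BC} use a change of variables due to Manin and Zograf \cite{MZ} to turn Witten's conjecture into recursions for all top intersection numbers of $\kappa$ classes on $\Mbar_g$. Behind their work is Mumford's problem of describing the ring that these classes generate. We work in the same variables, but with relations among classes in place of numbers.

Faber \cite{Faber} conjectured that $R^*(\calM_g)$ satisfies Poincar\'e duality and hard Lefschetz, like the even cohomology of a projective manifold of dimension $g-2$. Pixton \cite{P25} recently showed that duality fails for $g=25$. He found, by a computer search, a multiple of $\lambda_g\lambda_{g-2}$ which vanishes on the boundary and detects a class in the kernel of Faber's pairing. For the failure of duality in compact type, see \cite{CLS}.

On the basis of computations through genus $25$, Pixton asked whether in every genus $g=2m+1$ the $3$-spin relations give such a boundary-vanishing class with leading term $\lambda_g\lambda_{g-2}\kappa_m$. He observed that this is equivalent to the divisibility of $\kappa_m$ by $\psi^i$ on $\calM_{2m+1-i,1}$ for $1\leq i\leq m$ \cite[Section~4, second question, part (a)]{P25}. Theorem~\ref{thm:div}(i) with $l=e=0$ answers this question affirmatively. Theorem~\ref{thm:det} gives a larger family of such classes, in even genus as well.

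The exponent $2m+1-g$ is the one that hard Lefschetz would predict. The ring $R^*(\calM_{g,1})$ has top degree $g-1$, so if $\psi$ were a Lefschetz class, every class of degree $m$ would be divisible by $\psi^{2m+1-g}$. The $3$-spin relations do not imply this for all classes. On $\calM_{24,1}$ in degree $12$, after setting $\psi=0$, the list in Theorem~\ref{thm:spin} contains $74$ relations among $77$ monomials. Theorem~\ref{thm:div} says that $\kappa_m$ obeys the prediction nonetheless.

The closest earlier general results are the vanishing theorems of Looijenga \cite{Loo} and Ionel \cite{Ionel}, which start in degree $g$. Since the $3$-spin relations extend to $\Mbar_{g,n}$, each identity of Theorem~\ref{thm:div} extends as well, up to a tautological class supported on the boundary.

The idea of reading relations off the poles along a discriminant is due to Pandharipande, Pixton and Zvonkine \cite{PPZ}, and was developed in general by Janda \cite{JandaD}. Lemma~\ref{lem:reg} is an instance of it. The shape of $Q$, and the reduction of its boundary vanishing to a divisibility statement, are from \cite{P25}. What we add is a family along which the generating series of $\kappa$ monomials degenerates to $1$, so that its first order term is linear in the $\kappa$ classes, and a way to control the powers of $\psi$. We do not evaluate the functionals of Theorem~\ref{thm:det}, and we do not settle the other parts of Pixton's question, which concern the uniqueness of the $A_h$ and the independence of $Q$ from Faber's pairing.

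\subsection*{Organization of the paper}
Section~\ref{sec:back} states the results we use. Section~\ref{sec:osc} rewrites the $3$-spin relations as a regularity property of oscillatory integrals. In Section~\ref{sec:pencil} we apply this to one pencil, and change variables near its degenerate member. Theorems~\ref{thm:div} and~\ref{thm:det} are proved in Section~\ref{sec:div}. Section~\ref{sec:sharp} treats optimality, and Section~\ref{sec:ex} lists a few explicit relations.

\section{Background and Preliminaries}\label{sec:back}

We use the Arbarello--Cornalba classes $\kappa_j=\pi_*(\psi_{n+1}^{j+1})$, where $\pi\colon\Mbar_{g,n+1}\to\Mbar_{g,n}$ forgets the last point. Thus $\kappa_0=2g-2+n$, and $\kappa_j$ pulls back along a gluing map to the sum of the classes $\kappa_j$ of the factors \cite{AC}. We write $[X]_d$ for the degree $d$ part of $X$.

\begin{definition}
For a power series $F(z)=f_0\exp(\sum_{j\geq1}s_jz^j)$ with $f_0$ invertible, set
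\[
F^{-\kappa}=f_0^{-\kappa_0}\exp\Big(-\sum_{j\geq1}s_j\kappa_j\Big).
\]
\end{definition}

When $f_0=1$, the change of variables of \cite{MZ,BC} comes from the identity
\begin{equation}\label{eq:MZ}
F^{-\kappa}=\sum_{r\geq0}\frac1{r!}\,\pi_{r*}\prod_{k=n+1}^{n+r}\psi_k\big(1-F(\psi_k)\big),
\end{equation}
where $\pi_r$ forgets the last $r$ points. For a tuple $b=(b_1,\ldots,b_r)$ of positive integers, let $K(b)$ be the coefficient of $\delta_1\cdots\delta_r$ in $(1+\sum_i\delta_iz^{b_i})^{-\kappa}$. Explicitly,
\[
K(b)=\sum_{\mathcal P}\prod_{I\in\mathcal P}(-1)^{|I|}(|I|-1)!\,\kappa_{b_I},\qquad b_I=\sum_{i\in I}b_i,
\]
where $\mathcal P$ runs over the set partitions of $\{1,\ldots,r\}$. This formula is triangular, which gives the following.

\begin{lemma}\label{lem:tri}
The monomial $\kappa_{b_1}\cdots\kappa_{b_r}$ is a linear combination of the polynomials $K(b')$, where $b'$ is obtained from $b$ by adding together groups of entries.
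\end{lemma}

To state the $3$-spin relations, set
\[
A(x)=\sum_{j\geq0}\frac{(6j)!}{(3j)!(2j)!}x^j,\qquad
B(x)=\sum_{j\geq0}\frac{(6j)!}{(3j)!(2j)!}\frac{6j+1}{6j-1}x^j,
\]
and put $C_{3j}=x^jA$ and $C_{3j+1}=x^jB$. Introduce a variable $q_i$ for each positive $i\not\equiv2\pmod 3$, and let $\Psi=A+\sum_iq_iC_i$. A monomial $q^\sigma=\prod q_i^{\sigma_i}$ has weight $|\sigma|=\sum i\sigma_i$.

\begin{theorem}[\cite{Pconj,PPZ,Janda}]\label{thm:spin}
Let $c_1,\ldots,c_n\geq0$ be integers, none congruent to $2$ modulo $3$. The coefficient of $q^\sigma$ in
\begin{equation}\label{eq:spin}
\Big[\Psi^{-\kappa}\prod_{k=1}^nC_{c_k}(\psi_k)\Big]_d
\end{equation}
vanishes in $R^d(\calM_{g,n})$ whenever $g-1+|\sigma|+\sum_k c_k-3d$ is negative and even.
\end{theorem}

These are the restrictions to $\calM_{g,n}$ of the relations proposed in \cite{Pconj}, which were proved in cohomology in \cite{PPZ} and in the Chow ring in \cite{Janda}. From now on we compute in the polynomial ring $\bC[\kappa_1,\kappa_2,\ldots,\psi_1,\ldots,\psi_n]$, and $X\equiv0$ means that $X$ lies in the span of these relations. Divisibility modulo $\equiv$ is a linear condition, so extending scalars from $\bQ$ to $\bC$ is harmless.

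We need three more facts. First, $R^d(\calM_{h,1})=0$ for $d\geq h\geq1$ \cite{Loo}. Second, $\lambda_h\lambda_{h-1}$ pulls back to zero on every boundary divisor of $\Mbar_{h,1}$ \cite{Faber}. Hence
\[
\langle X\rangle=\int_{\Mbar_{g,1}}\lambda_g\lambda_{g-1}X
\]
vanishes whenever $X$ vanishes on $\calM_{g,1}$. By \cite[Cor.~8.2.8]{Del}, it is enough that $X$ vanish there in cohomology. Third, there is a constant $c_g\neq0$ such that
\begin{equation}\label{eq:faber}
\int_{\Mbar_{g,n}}\lambda_g\lambda_{g-1}\psi_1^{k_1}\cdots\psi_n^{k_n}=c_g\,\frac{(2g-3+n)!}{\prod_i(2k_i-1)!!}
\end{equation}
for all $k_i\geq1$ with $\sum k_i=g-2+n$ \cite{Faber,GP,Giv}. By the string equation, \eqref{eq:faber} remains true if $k_1=0$, with $(-1)!!=1$.

\section{Generating Functions and Oscillatory Integrals}\label{sec:osc}

Let $W$ be a holomorphic function of one variable with a nondegenerate critical point $p$, and let $\eta$ be a holomorphic one-form near $p$.

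\begin{definition}
Write $W=W(p)+y^2/2$ and $\eta=\sum_kw_ky^k\,dy$. Then
\[
I_p(\eta;z)=\sum_{j\geq0}(2j-1)!!\,w_{2j}\,z^j.
\]
\end{definition}

This is the stationary phase expansion of $(2\pi z)^{-1/2}\int e^{-(W-W(p))/z}\eta$. It may be computed in any coordinate by termwise Gaussian integration. The definition gives
\begin{equation}\label{eq:parts}
I_p(f\,dW;z)=z\,I_p(df;z).
\end{equation}
Given forms $\eta_0,\eta_1,\ldots,\eta_n$ with $\eta_0(p)\neq0$, and a degree $d$, set
\begin{equation}\label{eq:Zp}
Z_p=\Big[I_p(\eta_0)^{-\kappa}\prod_{k=1}^nI_p(\eta_k;\psi_k)\Big]_d.
\end{equation}
This expression is homogeneous of even degree $2-2g$ in the forms. So it depends neither on the sign of $y$ nor on a common sign of the forms.

\begin{lemma}\label{lem:reg}
Let $W,\eta_0,\ldots,\eta_n$ depend holomorphically on parameters. Suppose that for some value of the parameters there is a point $t_0$ with $W'(t_0)=W''(t_0)=0$, $W'''(t_0)\neq0$ and $\eta_0(t_0)\neq0$, which splits into two nondegenerate critical points $p_\pm$ for general nearby values. Then, modulo $\equiv$, the sum $Z_{p_+}+Z_{p_-}$ is holomorphic in the parameters.
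\end{lemma}

\begin{proof}
After a change of coordinate that is holomorphic in the parameters \cite{CFU}, we have $W=u^3/3-\varepsilon^2u+\text{const}$. Here $\varepsilon^2$ is a holomorphic function of the parameters that vanishes at the given value. By repeated Weierstrass division by $u^2-\varepsilon^2$, together with \eqref{eq:parts}, each form $\eta$ satisfies
\[
I_{p_\pm}(\eta;z)=f_1(z)\,I_{p_\pm}(du;z)+f_2(z)\,I_{p_\pm}(u\,du;z).
\]
The series $f_1,f_2$ are the same at both points, and their coefficients are holomorphic in the parameters. For $\eta=\eta_0$ the coefficient $f_1(0)$ is a unit.

Gaussian integration at $u=\varepsilon$ gives
\[
I(du;z)=(2\varepsilon)^{-1/2}A(x),\qquad I(u\,du;z)=-\varepsilon\,(2\varepsilon)^{-1/2}B(x),\qquad x=\frac{z}{576\,\varepsilon^3}.
\]
Thus $(2\varepsilon)^{1/2}I(\eta;z)=\sum_ih_i\varepsilon^iC_i(x)$ with holomorphic $h_i$, and $h_0$ is a unit for $\eta=\eta_0$. It follows that $Z_{p_+}$ is a sum over $\sigma$ and $c_1,\ldots,c_n$, in which the coefficient of $q^\sigma$ in \eqref{eq:spin} is multiplied by a holomorphic function and by
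\[
\varepsilon^{\,g-1+|\sigma|+\sum c_k-3d}.
\]
The sum converges, because \eqref{eq:spin} is a polynomial in $(1-q_1)^{\pm1},q_3,q_4,\ldots$ and is zero for large $c_k$. We obtain $Z_{p_-}$ by replacing $\varepsilon$ with $-\varepsilon$, so the terms with odd exponent cancel. The terms with negative even exponent are relations by Theorem~\ref{thm:spin}.
\end{proof}

\section{A Pencil of Potentials and a Change of Variables}\label{sec:pencil}

We apply Lemma~\ref{lem:reg} to
\begin{equation}\label{eq:W}
W=\frac{t^2}2+\alpha t+\frac\beta t,\qquad \omega=t^{-3/2}\,dt .
\end{equation}
The substitution $(t,\alpha,\beta)\mapsto(\mu t,\mu\alpha,\mu^3\beta)$ multiplies $W$ by $\mu^2$. It replaces $I_p(t^b\,dt;z)$ by $\mu^bI_p(t^b\,dt;z/\mu^2)$. Unless stated otherwise $\alpha=1$, and then the critical points are the roots of
\begin{equation}\label{eq:beta}
\beta=p^2(1+p).
\end{equation}
As $\beta\to0$, one root tends to $-1$. The other two tend to the pole $t=0$, and we call them \emph{small}.

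\subsection{Expansion at a small critical point}
We use $p$ as the parameter, and put $t=p(1+v)$. Then
\[
\frac{W-W(p)}z=\frac1x\Big(\frac{v^2}{1+v}+\tau v^2\Big),\qquad x=\frac z{p(1+p)},\quad \tau=\frac p{2(1+p)}.
\]
For an integer $a$ we therefore have
\begin{equation}\label{eq:IJ}
I_p(t^a\omega;z)=\frac{p^{a-1}}{\sqrt{2(1+p)}}\,J_a(z),
\end{equation}
where $J_a\in\bQ[[x,\tau]]$ is the formal Gaussian integral
\[
J_a=\frac1{\sqrt{\pi x}}\int \exp\Big(-\frac1x\Big(\frac{v^2}{1+v}+\tau v^2\Big)\Big)(1+v)^{a-3/2}\,dv .
\]
We regard $J_a(z)$ as a power series in $z$ whose coefficients are Laurent series in $p$. Set
\begin{equation}\label{eq:gamma}
\gamma_l(a)=\frac1{4^l\,l!}\prod_{k=1}^l\big(a(a-1)-k(k-1)\big).
\end{equation}
For an integer $a$, we have $\gamma_l(a)=0$ exactly when $1-l\leq a\leq l$.

\begin{lemma}\label{lem:J}
The series $J_a$ have the following expansions at $p=0$.
\begin{enumerate}
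\item For all $a$, we have $J_a(z)=\sum_{l\geq0}z^lp^{-l}\big(\gamma_l(a)+O(p)\big)$.
\item $J_0(z)=1+p\sum_{j\geq0}U_jz^j+O(p^2)$, with $U_j\neq0$ for all $j$.
\item $J_1(z)=\sum_{j\geq0}S_jz^j+O(p)$, with $S_j\neq0$ for all $j$.
\item For $b\geq1$, we have $p^bJ_{-b}(z)=\gamma_b(-b)z^b+p\,E_b(z)+O(p^2)$. Here $\gamma_b(-b)\neq0$, and $E_b$ is a polynomial of degree at most $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau=0$ and $1+v=e^\theta$. The integral becomes $2(\pi x)^{-1/2}e^{2/x}K_{a-1/2}(2/x)$, where $K_\nu$ is the modified Bessel function. Its asymptotic expansion \cite[\S7.23]{Watson} is
\[
J_a|_{\tau=0}=\sum_l\gamma_l(a)x^l,
\]
a polynomial of degree $\max(a-1,-a)$. This proves (1).

Now expand $e^{-\tau v^2/x}$, and write $v^{2r}=((1+v)-1)^{2r}$. The coefficient of $\tau^r$ in $J_a$ is
\begin{equation}\label{eq:taur}
\frac{(-1)^r}{r!\,x^r}\sum_{k=0}^{2r}(-1)^k\binom{2r}kJ_{a+k}|_{\tau=0}.
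\end{equation}
A monomial $\tau^rx^l$ has order $r-l$ in $p$. For $a=0$ and $r\geq1$, the polynomial \eqref{eq:taur} has degree exactly $r-1$, because only $k=2r$ contributes to its top term. This gives (2). For $a=1$ it has degree exactly $r$, which gives (3). For $a=-b$ its degree is at most $\max(b-r,r-b-1)$. So the terms of $p^bJ_{-b}$ with $r\geq1$ have order at least $\min(2r,2b+1)\geq2$ in $p$, and the term $r=0$ gives (4).
\end{proof}

\subsection{The relations}
Fix positive integers $b_1,\ldots,b_r$ and integers $a_2,\ldots,a_n$. Put
\begin{equation}\label{eq:H}
s=\sum_{k=2}^na_k-\sum_{i=1}^rb_i,\qquad
H=[\delta_1\cdots\delta_r]\Big(J_0+\sum_i\delta_iJ_{-b_i}\Big)^{-\kappa}\prod_{k=2}^nJ_{a_k}(\psi_k),
\end{equation}
where $[\delta_1\cdots\delta_r]$ extracts a coefficient. The series $H$ does not involve $\psi=\psi_1$.

\begin{proposition}\label{prop:rel}
Let $d\geq0$, and let $a,j$ be integers with
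\[
3g-3+a+s-2d<3j\leq-3.
\]
Then, with $u_j(p)=(1+p)^{g-j-2}(2+3p)$,
\[
\Res_{p=0}\ p^{\,2g-3+a+s-2j}\,u_j(p)\,\big[H\cdot J_a(\psi)\big]_d\,dp\equiv0 .
\]
\end{proposition}

\begin{proof}
In \eqref{eq:Zp} take
\[
\eta_0=\Big(1+\sum_i\delta_it^{-b_i}\Big)\omega,\qquad\eta_1=t^a\omega,\qquad\eta_k=t^{a_k}\omega\quad(k\geq2).
\]
Let $Z(\alpha,\beta)$ be the coefficient of $\delta_1\cdots\delta_r$ in the sum of $Z_p$ over all three critical points. It does not depend on the branch of $t^{1/2}$.

For $\alpha=1$ and $\beta\neq0$, the only degenerate critical point is $t=-2/3$, at $\beta=4/27$. It satisfies the hypotheses of Lemma~\ref{lem:reg}, with parameters $\beta$ and $\delta_i$. Hence $Z(1,\beta)$ is holomorphic on $\bC^*$ modulo $\equiv$.

Put $w=3g-3+a+s-2d$. By the scaling property stated after \eqref{eq:W}, we have $Z(1,\beta)=\beta^{w/3}Z(\beta^{-1/3},1)$. The critical points are nondegenerate at $(\alpha,\beta)=(0,1)$, so $Z(1,\beta)=O(|\beta|^{w/3})$ as $\beta\to\infty$. By Cauchy's estimate, the coefficient of $\beta^j$ in its Laurent expansion at $0$ is $\equiv0$ whenever $3j>w$.

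The critical point near $-1$ contributes a function that is holomorphic at $\beta=0$. So for $j\leq-1$ only the small critical points contribute to this coefficient, and it equals
\[
\Res_{p=0}\,[\delta_1\cdots\delta_r]Z_p\ \beta^{-j-1}d\beta .
\]
By \eqref{eq:IJ},
\[
[\delta_1\cdots\delta_r]Z_p=p^{2g-2+a+s}\big(2(1+p)\big)^{g-1}\big[H\cdot J_a(\psi)\big]_d .
\]
By \eqref{eq:beta}, $\beta^{-j-1}d\beta=p^{-2j-1}(1+p)^{-j-1}(2+3p)\,dp$. The proposition follows.
\end{proof}

\section{Divisibility for $\kappa$ Classes}\label{sec:div}

\subsection{An interpolation lemma}
Each relation of Proposition~\ref{prop:rel} mixes many powers of $\psi$. We separate them by varying $a$ and $j$ together.

\begin{lemma}\label{lem:interp}
Let $N\geq1$, $c\geq2N$ and $d\geq0$ be integers. Let $G=\sum_{r\geq0}G_rp^r$, where the $G_r$ are formal series in the $\kappa$ classes and $\psi_2,\ldots,\psi_n$. Assume that $[\psi^lG_0]_d=0$ for $l<N$, and that
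\begin{equation}\label{eq:hyp}
\Res_{p=0}\ p^{\,a+c-2j-1}\,u_j(p)\,\big[G\cdot J_a(\psi)\big]_d\,dp\equiv0
\end{equation}
for all integers $a,j$ with $a+c-N<3j\leq-3$. Then $[\psi^lG_r]_d$ is divisible by $\psi^N$ modulo $\equiv$, for all $l$ and $r$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a linear functional on polynomials of degree $d$ that kills the relations and all multiples of $\psi^N$. Put $\varphi_{l,r}=\varphi([\psi^lG_r]_d)$. We must show that every $\varphi_{l,r}$ is zero. This is known if $l\geq N$ or $r=0$.

Suppose that some $\varphi_{l,r}$ is nonzero, and let $\rho$ be the least value of $r-l$ among such pairs. Then $\rho\geq2-N$. Put $L=\max(0,1-\rho)$. By Lemma~\ref{lem:J}(1),
\[
\varphi\big([G\cdot J_a(\psi)]_d\big)=p^\rho\,\Phi(a)+O(p^{\rho+1}),\qquad
\Phi(a)=\sum_{l=L}^{N-1}\varphi_{l,\,l+\rho}\,\gamma_l(a).
\]
Take $a=2j-c-\rho$. The power of $p$ in \eqref{eq:hyp} is then $p^{-\rho-1}$, and the condition on $j$ becomes $-N-\rho<j\leq-1$. Since $u_j(0)\neq0$, we find that $\Phi(a)=0$ for $N+\rho-1$ distinct integers $a\leq-2-c-\rho$.

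All these integers satisfy $a\leq-L$. This is clear if $\rho\geq1$. If $\rho\leq0$, it follows from $c\geq2N\geq4-2\rho$. Consequently $\gamma_L(a)\neq0$ at each of them, and the corresponding values of $a(a-1)$ are distinct.

By \eqref{eq:gamma}, the quotient $\gamma_l/\gamma_L$ is a polynomial of degree exactly $l-L$ in $a(a-1)$. So $\Phi/\gamma_L$ is a nonzero polynomial in $a(a-1)$ of degree at most $N-1-L\leq N+\rho-2$. It has $N+\rho-1$ distinct roots, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:div}}
Put $d=l+m+e$ and $c=2g-2-2e$. Write
\[
M=\kappa_{b_1}\cdots\kappa_{b_r}M',\qquad M'=\prod_{k\geq2}\psi_k^{e_k},\qquad b=(b_1,\ldots,b_r).
\]
We apply Lemma~\ref{lem:interp} twice, to series $G=p^\nu H$ with $H$ as in \eqref{eq:H} and $\nu=s+2e$. For such a $G$, Proposition~\ref{prop:rel} is exactly the hypothesis \eqref{eq:hyp} with
\[
N=2d+1-g-\nu .
\]
We may assume $N\geq1$. In both applications $\nu\geq e$. Since $d\leq g-1$, this gives
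\[
N\leq d-e,\qquad c\geq2(d-e)\geq2N .
\]

\smallskip\noindent\emph{Powers of $\psi_k$.} Moving a factor $\psi_k$ from $M$ into $\psi_k^m$ only raises the claimed exponent, so we assume $e_k=0$. Take $a_k=1$, and $a_{k'}=-e_{k'}$ for $k'\neq k$. Then $s=1-e$, $\nu=e+1$ and $N=2m+2l+e-g$. By Lemma~\ref{lem:J} we have $G_0=0$, and $G_1$ is a nonzero multiple of
\[
K(b)\,M'\sum_jS_j\psi_k^j .
\]
Hence $\psi^l\psi_k^mK(b)M'$ is divisible by $\psi^N$. By Lemma~\ref{lem:tri}, so is $\psi^l\psi_k^mM$.

\smallskip\noindent\emph{The class $\kappa_m$.} Take $a_k=-e_k$ for all $k\geq2$. Then $s=-e$, $\nu=e$ and $N=2m+2l+e+1-g$. We have
\[
G=[\delta_1\cdots\delta_r]\Big(J_0+\sum_i\delta_i\,p^{b_i}J_{-b_i}\Big)^{-\kappa}\prod_{k\geq2}p^{e_k}J_{-e_k}(\psi_k).
\]
By Lemma~\ref{lem:J}, up to a common nonzero constant,
\begin{align*}
G_0&=K(b)\,M',\\
G_1&=M'\sum_{j\geq1}U_j\Big(K(b,j)+K(b)\sum_{k\geq2,\ e_k=0}\psi_k^j\Big)+(\text{terms of degree}\leq e).
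\end{align*}
The terms of degree at most $e$ come from $U_0$ and from the polynomials $E_{b_i}$ and $E_{e_k}$. Since $G_0$ has degree $e$ and $N\leq d-e$, the hypothesis on $G_0$ holds. Lemma~\ref{lem:interp} shows that
\[
\psi^lM'\Big(K(b,m)+K(b)\sum_{k\geq2,\ e_k=0}\psi_k^m\Big)
\]
is divisible by $\psi^N$. If $n=1$, the sum over $k$ is empty. In general its contribution is divisible by $\psi^{N-1}$, by the first case. So $\psi^lK(b,m)M'$ is divisible by $\psi^N$ if $n=1$, and by $\psi^{N-1}$ for all $n$.

Finally, Lemma~\ref{lem:tri} writes $\kappa_m\kappa_{b_1}\cdots\kappa_{b_r}$ as a combination of polynomials $K(b',m')$ of the same degree, with $m'\geq m$. For these the exponent just proved is larger by $m'-m$. This proves (i) and (ii). \qed

\subsection{Proof of Theorem~\ref{thm:det}}
Let $\psi$ and $\psi'$ be the cotangent classes of the two factors of $\calM_{h,1}\times\calM_{g-h,1}$. We claim that on this open set $\iota_h^*(\kappa_mM)$ is divisible by $\psi+\psi'$.

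The pullback is a sum of terms $\kappa_mM_1\otimes M_2$ and $M_1\otimes\kappa_mM_2$, where $M_1,M_2$ have degrees $e_1+e_2=e$. By symmetry we consider only the first kind. If $m+e_1\geq h$, the term vanishes. Otherwise Theorem~\ref{thm:div}(i) gives $\kappa_mM_1=\psi^NX$, where
\[
N=\max(0,\,2m+e_1+1-h)\geq g-h-e_2 .
\]
Modulo $\psi+\psi'$, the term then equals $X\otimes(-\psi')^NM_2$. This is zero, because its second factor has degree at least $g-h$. The claim follows.

Choose polynomials $A_h$ with $\iota_h^*(\kappa_mM)=(\psi+\psi')A_h$ on $\calM_{h,1}\times\calM_{g-h,1}$. After averaging, we may assume that exchanging the factors takes $A_h$ to $A_{g-h}$. By the self-intersection formula, the pullback of $\kappa_mM+\frac12\sum_{h'}\iota_{h'*}A_{h'}$ along $\iota_h$ vanishes on this open set. It is therefore supported on the boundary of $\Mbar_{h,1}\times\Mbar_{g-h,1}$, and is annihilated by
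\[
\iota_h^*(\lambda_g\lambda_{g-2})=\lambda_h\lambda_{h-1}\otimes\lambda_{g-h}\lambda_{g-h-1}.
\]
Thus $\iota_h^*Q=0$. The pullback of $Q$ to $\Mbar_{g-1,2}$ vanishes because that of $\lambda_g$ does. \qed

\section{Optimality of the Exponent}\label{sec:sharp}

In this section $n=1$. By Theorem~\ref{thm:div}(i), all the classes $\psi^l\kappa_m$ of a given degree $d$ are divisible by $\psi^{2d+1-g}$. We show that one of them is not divisible by the next power.

\begin{proposition}\label{prop:sharp}
Let $k\geq1$ and $N=g-1-2k\geq0$. Then $\psi^N\kappa_k$ is not divisible by $\psi^{N+1}$ in $H^*(\calM_{g,1};\bQ)$.
\end{proposition}

This class has degree $d=g-1-k$, and $2d+1-g=N$. The proof uses a residue form of \eqref{eq:faber}. For $F=\sum f_jz^j$, set
\[
Y_F(h)=\sum_{j\geq0}f_j\,\frac{(2h)^{j+1/2}}{(2j+1)!!},
\]
so that $\partial_hY_{zF}=Y_F$.

\begin{lemma}\label{lem:socle}
For power series $F,V$ with $F(0)\neq0$, and $k\geq1$,
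\[
\big\langle\kappa_k\,F^{-\kappa}\,V(\psi)\big\rangle=2c_g\,(2g-1)!\,\Res_{h=0}\,Y_F^{-2g}\,Y_{z^kF}\,dY_V .
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $F(0)=1$. Put $\xi=2h$ and $\bar Y=\xi^{-1/2}Y_F$. By \eqref{eq:MZ} and \eqref{eq:faber},
\begin{align*}
\langle F^{-\kappa}\psi^a\rangle&=\frac{c_g}{(2a-1)!!}\,[\xi^{g-1-a}]\sum_{r\geq0}\frac{(2g-2+r)!}{r!}(1-\bar Y)^r\\
&=\frac{c_g\,(2g-2)!}{(2a-1)!!}\,[\xi^{g-1-a}]\,\bar Y^{1-2g}.
\end{align*}
That is, $\langle F^{-\kappa}V(\psi)\rangle=2c_g(2g-2)!\Res Y_F^{1-2g}dY_V$. Replace $F$ by $(1-\delta z^k)F$ and differentiate at $\delta=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We write $\doteq$ for equality up to a nonzero constant.

\smallskip\noindent\emph{Step 1: a class killed by $\psi^{N+1}$.} Put $a=N-2g$, $F=I_p(\omega)$ and $V=I_p(t^a\omega)$. Proposition~\ref{prop:rel} applies with $r=0$, $j=-1$ and degree $g-k$, because $3g-3+a-2(g-k)=-4$. It gives
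\[
R=\Res_{p=0}\big[F^{-\kappa}V(\psi)\big]_{g-k}\,d\beta\doteq\Res_{p=0}\,p^{N-1}u_{-1}(p)\big[J_0^{-\kappa}J_a(\psi)\big]_{g-k}\,dp\equiv0 .
\]
Let $l\leq N$. Then $l<g-k$, so by Lemma~\ref{lem:J} the coefficient of $\psi^l$ in the last bracket is $O(p^{1-l})$, and it has no residue. Hence $R=\psi^{N+1}P$ as polynomials.

If $\psi^N\kappa_k$ were divisible by $\psi^{N+1}$ in cohomology, then $\psi^N\kappa_kP=\kappa_kR/\psi$ would vanish there. So it suffices to show that $\langle\kappa_kR/\psi\rangle\neq0$.

\smallskip\noindent\emph{Step 2: a double residue.} We obtain $R/\psi$ from the formula for $R$ by replacing $V$ with $(V-V(0))/z$ and lowering the degree by one. We have
\[
Y_{(V-V(0))/z}=\partial_hY_V-V(0)\,(2h)^{-1/2}.
\]
In Lemma~\ref{lem:socle}, the second term contributes $V(0)f_0^{1-2g}$ times a fixed polynomial of weight $g-k$ in the ratios $f_j/f_0$. This is a fixed linear combination of the coefficients of $V(0)[F^{-\kappa}]_{g-k}$. Its residue against $d\beta$ is zero, since $R|_{\psi=0}=0$. Write $Y=Y_F$ and $Y_j=Y_{z^jF}$. Integrating by parts, we get
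\[
\langle\kappa_kR/\psi\rangle\doteq D:=\Res_{p=0}\,\Res_{h=0}\ \partial_h\big(Y^{-2g}Y_k\big)\,dY_V\,d\beta .
\]

\smallskip\noindent\emph{Step 3: a residue in $\alpha$.} Restore the parameter $\alpha$ of \eqref{eq:W}. Under the scaling, $Y$, $Y_k$, $Y_V$, $h$ and $\beta$ have weights $-\frac12$, $2k-\frac12$, $a-\frac12$, $2$ and $3$. The total weight of the integrand is $-1$, so $D(\alpha)=D/\alpha$.

Let $t_1,t_2$ be the two solutions of $W(t)=W(p)+h$ near $p$. In a Morse coordinate one sees that $Y_{I_p(\eta)}=\frac12\int_{t_1}^{t_2}\eta$. Hence
\[
Y=t_1^{-1/2}-t_2^{-1/2},\qquad Y_V=\frac12\int_{t_1}^{t_2}t^a\omega,\qquad
Y_j=\frac1{2\,j!}\int_{t_1}^{t_2}\big(W(t_1)-W(t)\big)^j\omega .
\]
We use $(t_1,t_2)$ as coordinates. With $t_3=-2\alpha-t_1-t_2$, we have
\[
\beta=-\frac{t_1t_2t_3}2,\qquad W(t)-W(t_1)=\frac{(t-t_1)(t-t_2)(t-t_3)}{2t}.
\]
Let $T$ be a small torus $\{|t_1|=\epsilon,\ |t_2/t_1-1|=\epsilon'\}$. For $|\alpha|=1$,
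\[
D(\alpha)\doteq\int_T\big(Y^{-2g}Y_{k-1}-2g\,Y^{-2g-1}Y_k\,\partial_hY\big)\,dY_V\wedge d\beta,
\]
where
\[
\partial_hY=\frac{t_2^{-3/2}}{2W'(t_2)}-\frac{t_1^{-3/2}}{2W'(t_1)}.
\]
The integrand is single valued on $T$, as it has even degree in the square roots.

We recover $D$ by integrating over the circle $|\alpha|=1$, and we do this integral first. Everything is polynomial in $\alpha$ except the two terms of $\partial_hY$. These have simple poles at $t_3=t_2$ and $t_3=t_1$. They contribute equally, because exchanging $t_1$ and $t_2$ exchanges the corresponding two-forms and preserves the homology class of $T$ in their domain.

We have $W'(t_1)=(t_1-t_2)(t_1-t_3)/2t_1$. At $t_3=t_1$, the differential of $\beta$ at fixed $\alpha$ is $\frac12t_1(t_2-t_1)\,dt_2$. Therefore
\[
D\doteq\int_TY^{-2g-1}\,Y_k|_{t_3=t_1}\ t_1^{a-1}\,dt_1\wedge dt_2 .
\]
This form is homogeneous of degree zero. So we may set $t_1=1$ and take the residue at $t_2=1$.

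\smallskip\noindent\emph{Step 4: positivity.} With $t_1=t_3=1$ we have $t_2=(1-Y)^{-2}$. Substituting $t=(1-\theta Y)^{-2}$ in the integral for $Y_k$ gives
\[
Y_k\doteq Y\int_0^1\Big(\frac1{1-\theta Y}-(1-\theta Y)\Big)^{2k}\Big(\frac1{(1-Y)^2}-\frac1{(1-\theta Y)^2}\Big)^kd\theta .
\]
The right side is a power series in $Y$ with nonnegative coefficients, of order exactly $3k+1$. Since $dt_2=2(1-Y)^{-3}dY$, the number $D$ is a nonzero multiple of the coefficient of $Y^{2g}$ in the product of this series with $(1-Y)^{-3}$. That coefficient is positive, because $3k+1\leq2g$.
\end{proof}

\section{Relations for $\kappa$ Classes}\label{sec:ex}

We begin with the smallest instance of Proposition~\ref{prop:rel}. Put $\zeta=1/(1+\tau)$ and $\bar a=a-3/2$. Gaussian integration gives
\[
J_a=\zeta^{1/2}\big(1+\ell_ax+O(x^2)\big),\qquad
\ell_a=\frac{\bar a(\bar a-1)}4\zeta+\frac{3(\bar a-1)}4\zeta^2+\frac{15}{16}\zeta^3 .
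\]
Note that $\ell_0=\frac{15}{16}\zeta(1-\zeta)^2$ vanishes to second order at $\tau=0$, as Lemma~\ref{lem:J}(2) requires. For $g=2$, $n=d=1$, $r=0$, $j=-1$ and $a=-5$, the relation is
\[
\Res_{p=0}\ \frac{2+3p}{p^3\zeta}\,\big(\ell_{-5}\,\psi-\ell_0\,\kappa_1\big)\,dp=\frac{15}{32}\,(\psi-\kappa_1).
\]
This is Mumford's relation $\kappa_1=0$ on $\calM_2$, pulled back to $\calM_{2,1}$.

Once divisibility is known, the quotients near the top degree can be found by pairing with $\psi$ and $\kappa_1$ and using \eqref{eq:faber}. On $\calM_{g,1}$,
\begin{align*}
\kappa_{g-1}&=\psi^{g-1}&&(g\geq2),\\
\kappa_{g-2}&=\psi^{g-3}\left(\frac{15(g-1)(g-2)}{2(2g-1)(2g-3)}\,\kappa_1-\frac{(g-3)(5g-4)}2\,\psi\right)&&(g\geq3).
\end{align*}
The first class is nonzero, which shows optimality in the degree $d=g-1$ not covered by Proposition~\ref{prop:sharp}. In genus $4$ the second identity reads $\kappa_2=\frac97\kappa_1\psi-8\psi^2$.

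Finally, on $\calM_{24,1}$ the $3$-spin relations leave at least a three-dimensional space in degree $12$ modulo $\psi$. Theorem~\ref{thm:div} shows that they nevertheless put all of
\[
\kappa_{12},\qquad\kappa_{11}\cdot R^2,\qquad\kappa_{10}\cdot R^4,\qquad\kappa_9\cdot R^6,\qquad\ldots
\]
in the ideal generated by $\psi$.

\begin{thebibliography}{PPZ15}

\bibitem[AC96]{AC} E.~Arbarello and M.~Cornalba, \emph{Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem[BC18]{BC} V.~Blankers and R.~Cavalieri, \emph{Witten's conjecture and recursions for $\kappa$ classes}, arXiv preprint, 2018.

\bibitem[CFU57]{CFU} C.~Chester, B.~Friedman and F.~Ursell, \emph{An extension of the method of steepest descents}, Proc. Cambridge Philos. Soc. \textbf{53} (1957).

\bibitem[CLS26]{CLS} S.~Canning, H.~Larson and J.~Schmitt, \emph{The Gorenstein property and Pixton's conjecture for compact type moduli}, arXiv:2607.02249.

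\bibitem[Del74]{Del} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974).

\bibitem[Fab99]{Faber} C.~Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in: Moduli of curves and abelian varieties, Aspects Math. E33, Vieweg, 1999.

\bibitem[Giv01]{Giv} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001).

\bibitem[GP98]{GP} E.~Getzler and R.~Pandharipande, \emph{Virasoro constraints and the Chern classes of the Hodge bundle}, Nuclear Phys. B \textbf{530} (1998).

\bibitem[Ion02]{Ionel} E.-N.~Ionel, \emph{Topological recursive relations in $H^{2g}(\calM_{g,n})$}, Invent. Math. \textbf{148} (2002).

\bibitem[Jan17]{Janda} F.~Janda, \emph{Relations on $\Mbar_{g,n}$ via equivariant Gromov--Witten theory of $\mathbb P^1$}, Algebr. Geom. \textbf{4} (2017).

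\bibitem[Jan18]{JandaD} F.~Janda, \emph{Frobenius manifolds near the discriminant and relations in the tautological ring}, Lett. Math. Phys. \textbf{108} (2018).

\bibitem[Loo95]{Loo} E.~Looijenga, \emph{On the tautological ring of $\calM_g$}, Invent. Math. \textbf{121} (1995).

\bibitem[MZ00]{MZ} Yu.~Manin and P.~Zograf, \emph{Invertible cohomological field theories and Weil--Petersson volumes}, Ann. Inst. Fourier \textbf{50} (2000).

\bibitem[Pix12]{Pconj} A.~Pixton, \emph{Conjectural relations in the tautological ring of $\Mbar_{g,n}$}, arXiv:1207.1918.

\bibitem[Pix26]{P25} A.~Pixton, \emph{The tautological ring of $\calM_{25}$ is not Gorenstein}, arXiv:2609.15949.

\bibitem[PPZ15]{PPZ} R.~Pandharipande, A.~Pixton and D.~Zvonkine, \emph{Relations on $\Mbar_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[Wat44]{Watson} G.~N.~Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

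\end{thebibliography}
\end{document}
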